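\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Random cliques in random graphs of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riordan (for $r\ge4$) and Heckel (for $r=3$) proved that if $p\le n^{-2/r+\epsilon}$, then the copies of $K_r$ in $G(n,p)$ contain a binomial random hypergraph $H_r(n,\pi)$ with $\pi\sim p^{\binom r2}$. We extend this to all $p=o(n^{-2/(r+1)})$, which is the optimal range; for triangles it is $p=o(n^{-1/2})$. We also treat larger $p$. If $p\gg n^{-2/(r+1)}$, then the best possible $\pi$ is asymptotic to $\log\frac1{1-p}/\binom{n-2}{r-2}$, so that the hyperedges cover almost all edges of $G(n,p)$. For $p=\Theta(n^{-2/(r+1)})$, we determine the best possible $\pi$ up to a constant factor.
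\end{abstract}

\section{Introduction}

Fix $r\ge3$ and let $k=\binom r2$. We write $H_r(n,\pi)$ for the random hypergraph on $[n]$ in which the $r$-sets are hyperedges independently with probability $\pi$. Given $p=p(n)$, call $\pi=\pi(n)$ \emph{feasible} if there is a coupling of $G=G(n,p)$ and $H=H_r(n,\pi)$ under which whp\footnote{Here \emph{whp} means with probability $1-o(1)$ as $n\to\infty$, and \emph{wvhp} means with probability $1-n^{-\omega(1)}$.} every hyperedge of $H$ spans a copy of $K_r$ in $G$. The following theorem is due to Riordan for $r\ge4$ and to Heckel for $r=3$.

\begin{theorem}[\cite{riordan,heckel}]\label{thm:old}
For every $r\ge3$ there is an $\epsilon>0$ such that if $p\le n^{-2/r+\epsilon}$, then some $\pi\sim p^k$ is feasible.
\end{theorem}

Combined with Kahn's solution of Shamir's problem \cite{kahn}, this gives the sharp threshold for a $K_r$-factor. The coupling has since been adapted to hitting times \cite{hkmp} and to factors of strictly $1$-balanced graphs \cite{bhkmp}, and Morris and Riordan \cite{mr} have obtained two-sided estimates for the distribution of the set of cliques. For fixed $r$, these results also stop slightly above the factor threshold. At higher densities, couplings are known with a loss. Extending a result of Kim \cite{kim}, Rybarczyk \cite{ryb} showed for $r\in\{3,4,5\}$ and $p=o(n^{-3/7})$ that $H_r(n,p^k)$ can be placed among the cliques of $G(n,ap)$. Her factor $a$ is a constant larger than $1$ when $p\le n^{-1/2-\epsilon}$, and is unbounded from $p=n^{-1/2}$ onwards.

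The question of how far Theorem \ref{thm:old} extends goes back to \cite{riordan}, and we answer it here. Let
\[
 D=\binom{n-2}{r-2}\qquad\text{and}\qquad \lambda=\lambda(p)=Dp^{k-1}.
\]
Thus $\lambda$ is the expected number of copies of $K_r$ on a given edge of $G$, and $\lambda\to0$ if and only if $p=o(n^{-2/(r+1)})$.

\begin{theorem}\label{thm:sparse}
Let $r\ge3$ and $p=o(n^{-2/(r+1)})$. Then some $\pi=\big(1-O(\lambda+n^{-1/(r+2)})\big)p^k$ is feasible.
\end{theorem}

Our second result shows that this range is optimal, and describes what happens beyond it.

\begin{theorem}\label{thm:all}
Let $r\ge3$ and $p\le 1-n^{-2}$, and put
\[
 \pi^*=\frac{1-\ee^{-\lambda}}{D}\,\log\frac1{1-p}.
\]
\begin{enumerate}[label=(\alph*)]
\item If $n^rp^k\to\infty$, then every feasible $\pi$ satisfies $\pi\le(1+o(1))\pi^*$.
\item There is a constant $c=c(r)>0$ such that $c\pi^*$ is feasible.
\item If $\lambda\to0$ or $\lambda\to\infty$, then some $\pi\sim\pi^*$ is feasible.
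\end{enumerate}
\end{theorem}

The ratio $\pi^*/p^k$ tends to $1$ if $\lambda\to0$, is asymptotic to $(1-\ee^{-\lambda})/\lambda$ if $\lambda=\Theta(1)$, and tends to $0$ if $\lambda\to\infty$. So for $p\le1-n^{-2}$, \emph{the conclusion of Theorem \ref{thm:old} holds if and only if $p=o(n^{-2/(r+1)})$}. When $\lambda\to\infty$, part (c) says that $G(n,p)$ contains a union of independent random cliques which has almost all of its edges.

For triangles we also find the order of the error term: if $n^{-5/7}\ll p\ll n^{-1/2}$, then the best possible $\pi$ is $(1-\Theta(np^2))p^3$. We do not determine the best constant factor in the window $\lambda=\Theta(1)$. Both points are taken up at the end of the paper.

\section{Proof}

The proofs in \cite{riordan,heckel} test the cliques of $G$ one at a time. The difficulty is that several hyperedges of $H$ may together cover a clique which has already been found absent. Near $p=n^{-2/r}$ this happens only for $r=3$ and only through one configuration, whose copies Heckel exposes before all other tests. As $p$ approaches $n^{-2/(r+1)}$, such configurations appear for every $r$ and have unbounded size. We take Heckel's idea further. We cut the graph covered by $H$ into blocks so that each of its cliques lies in one block, and we test for entire blocks in $G$, from the largest to the smallest.

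For large $\lambda$ we argue differently. We lower the edge probability continuously while planting random cliques, and show that no increasing event becomes noticeably more likely. (Planting a clique is compared with raising the edge probability in \cite{bbn}, but in total variation.) This argument also gives Theorem \ref{thm:all}(b). We present it first, since we use (b) in the proof of Theorem \ref{thm:sparse}.

We identify a graph $F$ on $[n]$ with its edge set, and write $V(F)$ for its set of non-isolated vertices. Two graphs \emph{meet} if they share an edge. A \emph{clique}, always denoted by $T$, is a copy of $K_r$ in $K_n$. We view an $r$-uniform hypergraph $H$ as a family of cliques and write $R(H)$ for their union, so our aim is $R(H)\subseteq G$. Decreasing $\pi$ preserves feasibility. Throughout, $n$ is large in terms of $r$ and all other constants.

\subsection{Counting extensions}

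In this subsection and in Lemmas \ref{lem:link}--\ref{lem:exchange}, $G=G(n,q)$ with $0<q<1$, and $\lambda=\lambda(q)$. All estimates are uniform in $q$. Let $\delta=1/(r+2)$ and
\[
 \theta=\theta(q)=(\log n)^{2r}\Big(q+\sum_{s=3}^{r-1}n^{r-s}q^{k-\binom s2}\Big).
\]
If $\lambda=1$, then $q=\Theta(n^{-2/(r+1)})$ and the term with index $s$ is $O(n^{-(r-s)(s-2)/(r+1)})$. As $\theta$ increases with $q$ and $\theta/\lambda$ decreases with $q$, it follows that for all $q$,
\begin{equation}\label{eq:theta}
 \theta\le n^{-\delta}\max\{1,\lambda\}.
\end{equation}
For any pair $e$ and any graph $F$ with $O(\log^2n)$ edges, we have
\begin{equation}\label{eq:ext}
 \sum_{T\ni e}q^{\max\{1,\,|T\setminus(F+e)|\}}\le\lambda+\theta .
\end{equation}
Indeed, suppose that $T$ has $s$ vertices in $V(F+e)$. The cliques with $s=2$ contribute at most $\lambda$. For $s\ge3$ there are $O((\log n)^{2r-4}n^{r-s})$ cliques. Each contributes at most $q^{k-\binom s2}$ if $s<r$, and at most $q$ if $s=r$.

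For upper tails we use the moment argument of Janson, Oleszkiewicz and Ruci\'nski \cite{jor}.

\begin{lemma}\label{lem:moment}
Let $K$ and $\epsilon>0$ be constants, and let $Z=\sum_Jc_J\ind{J\subseteq G}$, where $c_J\ge0$ and $J$ runs over graphs with at most $K$ edges. Suppose that $\E[Z\mid F\subseteq G]\le\mu$ for all $F$ with at most $K\lceil\log^2n\rceil$ edges. Then wvhp $Z\le(1+\epsilon)\mu$.
\end{lemma}
\begin{proof}
Let $m=\lceil\log^2n\rceil$. For $i<m$, expanding the first $i$ factors of $Z^{i+1}$ gives $\E Z^{i+1}\le\mu\,\E Z^i$. Hence $\E Z^m\le\mu^m$, and $\Pb(Z>(1+\epsilon)\mu)\le(1+\epsilon)^{-m}$.
\end{proof}

Let $d_e$ be the number of cliques $T\ni e$ with $T-e\subseteq G$. A \emph{partial count} at $e$ is a random variable
\[
 Z=\sum_{T\ni e}\ \sum_{J\subsetneq T-e}\alpha(T,J)\,q^{k-1-|J|}\,\ind{J\subseteq G},
\]
where the $\alpha(T,J)\ge0$ are deterministic and $\sum_J\alpha(T,J)\le1$ for every $T$.

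\begin{lemma}\label{lem:partial}
Let $\epsilon>0$ be constant and let $Z$ be a partial count at $e$. Then wvhp $Z\le(1+\epsilon)(\lambda+\theta)$. If $\lambda\ge1$, then wvhp $Z\le(1+\epsilon)\lambda$. If $\lambda\ge(\log n)^{3r}$, then wvhp $d_e\le(1+\epsilon)\lambda$.
\end{lemma}
\begin{proof}
For $F$ with $O(\log^2 n)$ edges, \eqref{eq:ext} gives
\[
 \E[Z\mid F\subseteq G]=\sum_{T,J}\alpha(T,J)q^{k-1-|J\cap F|}\le\lambda+\theta.
\]
Since $F+e$ contains at most $(\log n)^{2r}$ cliques through $e$, it also gives $\E[d_e\mid F\subseteq G]\le\lambda+\theta+(\log n)^{2r}$. Now apply Lemma \ref{lem:moment} with $\epsilon/2$, and use \eqref{eq:theta}.
\end{proof}

\subsection{Exchanging edges for cliques}

If $\lambda$ grows slowly, then some edges have $d_e$ much larger than $\lambda$. We first show that the cliques through these edges are sparsely distributed. Fix a vertex $v$, and let $N$ be its neighbourhood in $G$. For distinct $a,b\ne v$, write $d_a=d_{va}$, and let $d_{ab}$ now denote the number of cliques $T\supseteq\{va,vb\}$ with $T\setminus\{va,vb\}\subseteq G$. Then $d_{ab}$ does not depend on the edges $va$ and $vb$, and
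\begin{equation}\label{eq:dab}
 \sum_{b\in N\setminus\{a\}}d_{ab}=(r-2)d_a,\qquad d_a(G+vb)=d_a(G-vb)+d_{ab}.
\end{equation}

\begin{lemma}\label{lem:link}
There is an $M=M(r)$ such that for every $\epsilon\in(0,1)$ there is an $L\ge1$ with the following property. If $L\le\lambda\le(\log n)^{3r}$, then with probability $1-O(n^{-3r})$,
\begin{enumerate}[label=(\roman*)]
\item $d_{ab}\le M$ for all $a,b$, and
\item for every $U\subseteq N$,
\[
 \sum_{\substack{a\in U\\ d_a>(1+\epsilon)\lambda}}\ \sum_{b\in U\setminus\{a\}}d_{ab}\le\epsilon\lambda|U|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $nq\ge\sqrt n$ and $\theta\le n^{-\delta/2}$. Let $j=2(3r+2)/\delta$ and $M=(jr)^r$. If $d_{ab}>M$, then we can greedily pick $j$ of the cliques counted by $d_{ab}$ so that each has a new vertex, that is, one outside $\{v,a,b\}$ and the earlier cliques. At each step, the expected number of cliques for which all edges at the new vertices are present is $O(\sum_{s=3}^{r-1}n^{r-s}q^{k-\binom s2})=O(\theta)$. These edge sets are disjoint for different steps. So (i) fails with probability $O(n^2\theta^j)=O(n^{-3r})$.

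Next we prove (ii) for small sets. Condition on $N$; wvhp $|N|\le2nq$. Let $U\subseteq N$ have size $u\ge1$, and put $x=u/(nq)$. Let $\mc A$ be the set of copies of $K_{r-1}$ in $G[N]$ with at least two vertices in $U$. Then
\[
 \E|\mc A|\le u^2(2nq)^{r-3}q^{\binom{r-1}2}=O(\lambda ux).
\]
If $U$ violates (ii), then $|\mc A|\ge\epsilon\lambda u/r^2$. If (i) holds as well, then each edge lies in at most $M$ members of $\mc A$. So $\mc A$ has $t=\lceil\ell u\rceil$ edge-disjoint members, where $\ell=\epsilon\lambda/(r^4M)$. The probability that it has so many is at most $(\E|\mc A|)^t/t!\le(Cx)^t$, where $C=C(r,\epsilon)\ge1$.

Let $\gamma=\min\{C^{-2},1/(2\ee)\}$, which does not depend on $L$. If $x\le\gamma$, then $(Cx)^t\le x^{\ell u/2}$, and there are at most $(2\ee/x)^u\le x^{-2u}$ sets $U$ of size $u$. Also $(u/nq)^u$ decreases in $u$ in this range. For large $L$, the probability that (i) holds and some $U$ with $|U|\le\gamma nq$ violates (ii) is therefore at most
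\[
 \sum_{1\le u\le\gamma nq}\Big(\frac u{nq}\Big)^{\ell u/4}\le n\,(nq)^{-\ell/4}\le n^{-3r}.
\]

For larger sets, choose a constant integer $h$ with $8\big(\frac{1+\epsilon/2}{1+\epsilon}\big)^h\le\epsilon\gamma/r$, and let $Z=\sum_{a\in N}d_a^h$. If $F$ has $O(\log^2n)$ edges, then
\[
 \E[Z\mid F\subseteq G]=\sum_{a\ne v}\ \sum_{T_1,\dots,T_h\ni va}q^{|(T_1\cup\dots\cup T_h)\setminus F|}.
\]
Let $F_i=(F+va)\cup T_1\cup\dots\cup T_{i-1}$. By \eqref{eq:ext}, $\sum_{T_i\ni va}q^{|T_i\setminus F_i|}$ is at most $\lambda+\theta$ plus the number of cliques in $F_i$ through $va$. This number is at most $(\log n)^{2r}$. If $a\notin V(F)$, then it is at most $(hr)^r$, and the edge $va$ contributes a further factor $q$. So for large $L$,
\[
 \E[Z\mid F\subseteq G]\le nq\big(\lambda+1+(hr)^r\big)^h+(\log n)^{O(1)}\le2nq\big((1+\epsilon/2)\lambda\big)^h.
\]
By Lemma \ref{lem:moment}, wvhp $Z$ is at most twice this bound. In that case
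\[
 \sum_{a\in N:\ d_a>(1+\epsilon)\lambda}d_a\le\frac Z{((1+\epsilon)\lambda)^{h-1}}\le\frac{\epsilon\gamma\lambda nq}r,
\]
and by \eqref{eq:dab}, (ii) holds whenever $|U|>\gamma nq$.
\end{proof}

Let $f$ be an increasing function from the graphs on $[n]$ to $[0,1]$, and put $y_e=y_e(G)=f(G+e)-f(G)\ge0$. The next lemma says that these increments cannot be concentrated on the pairs with large $d_e$. The change of measure in its proof is modelled on the Stein--Chen identity $\E[X\phi(X)]=\lambda\,\E\phi(X+1)$ for a Poisson variable $X$ with mean $\lambda$.

\begin{lemma}\label{lem:stein}
For every $\epsilon>0$ there is an $L\ge1$ such that if $\lambda\ge L$, then for every such $f$,
\[
 \sum_e\E[d_ey_e]\le(1+\epsilon)\lambda\sum_e\E y_e+n^{-r}.
\]
\end{lemma}
\begin{proof}
For $\lambda\ge(\log n)^{3r}$ this follows from Lemma \ref{lem:partial}, so suppose that $\lambda\le(\log n)^{3r}$. In particular, $q=o(1)$. It is enough to prove the bound with $1+4\epsilon$ in place of $1+\epsilon$, for $\epsilon<1$. Fix $v$, and let $z_a=z_a(G)=f(G)-f(G-va)$, which vanishes unless $a\in N$. We will show that
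\begin{equation}\label{eq:star}
 \sum_a\E[d_az_a]\le(1+4\epsilon)\lambda\sum_a\E z_a+O(n^{-2r}).
\end{equation}
If a random variable $g$ does not depend on the edge $va$, then $\E[gy_{va}]=\frac{1-q}q\E[gz_a]$. So the lemma follows on multiplying \eqref{eq:star} by $(1-q)/q\le n$ and summing over $v$.

For distinct $a,b\in N$ we have $z_a(G)\le f(G)-f(G-va-vb)=z_b(G)+z_a(G-vb)$, and therefore
\begin{equation}\label{eq:swap}
 z_a\le\min\{z_a,z_b\}+z_a(G-vb).
\end{equation}
Let $\phi(x)$ be $0$ for $x\le(1+\epsilon)\lambda$, be $1$ for $x\ge(1+2\epsilon)\lambda$, and be linear in between. Multiply \eqref{eq:swap} by $\phi(d_a)d_{ab}/(r-2)$ and sum over ordered pairs of distinct $a,b\in N$. By \eqref{eq:dab}, this gives
\[
 \sum_a\phi(d_a)d_az_a\le\Sigma_1+\Sigma_2,
\]
where $\Sigma_1$ and $\Sigma_2$ come from the two terms on the right of \eqref{eq:swap}. All sums below are $O(n^r)$, so events of probability $O(n^{-3r})$ contribute $O(n^{-2r})$ to their expectations.

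Let $U_t=\{a:z_a>t\}\subseteq N$. If Lemma \ref{lem:link}(ii) holds, then
\[
 \Sigma_1=\frac1{r-2}\int_0^1\sum_{\substack{a,b\in U_t\\ a\ne b}}\phi(d_a)d_{ab}\,dt\le\epsilon\lambda\int_0^1|U_t|\,dt=\epsilon\lambda\sum_az_a .
\]
In $\Sigma_2$ we change variables from $G$ to $G-vb$. By \eqref{eq:dab},
\[
 \E\Sigma_2=\frac q{(1-q)(r-2)}\sum_{a\ne b}\E\big[\ind{b\notin N}\,\phi(d_a+d_{ab})\,d_{ab}\,z_a\big].
\]
Now $\frac q{r-2}\sum_{b\ne a,v}d_{ab}$ is a partial count at $va$, so wvhp it is at most $(1+\epsilon/2)\lambda\le(1-q)(1+\epsilon)\lambda$. If Lemma \ref{lem:link}(i) holds, then $\phi(d_a+d_{ab})\le\phi(d_a)+M/(\epsilon\lambda)$. Hence
\[
 \E\Sigma_2\le\sum_a\E\big[\big((1+\epsilon)\lambda\phi(d_a)+2M/\epsilon\big)z_a\big]+O(n^{-2r}).
\]
Combining these estimates, we get
\[
 \sum_a\E\big[\phi(d_a)\big(d_a-(1+\epsilon)\lambda\big)z_a\big]\le(\epsilon\lambda+2M/\epsilon)\sum_a\E z_a+O(n^{-2r}).
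\]
Since $x\le(1+2\epsilon)\lambda+\phi(x)(x-(1+\epsilon)\lambda)$ for all $x$, this gives \eqref{eq:star} provided that $L\ge2M/\epsilon^2$.
\end{proof}

We can now compare adding a random clique with adding random edges.

\begin{lemma}\label{lem:exchange}
With $\epsilon$, $L$ and $f$ as in Lemma \ref{lem:stein}, if $\lambda\ge L$, then
\[
 \sum_T\E\big[f(G\cup T)-f(G)\big]\le(1+\epsilon)D\sum_e\E\big[f(G+e)-f(G)\big]+\frac1n .
\]
\end{lemma}
\begin{proof}
Add the edges of $T$ to $G$ in a uniformly random order. For $e\in T$ and $J\subseteq T-e$, the probability that $J$ is the set of edges preceding $e$ is $1/\big(k\binom{k-1}{|J|}\big)$. Also $\E y_e(G\cup J)=q^{-|J|}\E[y_e(G)\ind{J\subseteq G}]$. So the left-hand side equals
\[
 q^{-(k-1)}\sum_e\E\Big[y_e\Big(\frac1k\,d_e+\frac{k-1}k\,Z_e\Big)\Big],
\]
where $Z_e$ is the partial count at $e$ with $\alpha(T,J)=1/\big((k-1)\binom{k-1}{|J|}\big)$. Apply Lemma \ref{lem:stein} to the terms with $d_e$ and Lemma \ref{lem:partial} to the terms with $Z_e$, and note that $q^{-(k-1)}=D/\lambda\le n^{r-2}$.
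\end{proof}

We use Strassen's theorem \cite[Theorem 11]{strassen} in the following form. Let $X$ and $Y$ be random elements of a finite partially ordered set, and suppose that $\Pb(X\in\mc U)\le\Pb(Y\in\mc U)+\beta$ for every up-set $\mc U$. Then $X$ and $Y$ can be coupled so that $X\le Y$ with probability at least $1-\beta$.

\begin{proof}[Proof of Theorem \ref{thm:all}(c) for $\lambda\to\infty$]
Write $x(q)=\log\frac1{1-q}$. Fix $\epsilon>0$, take $L$ from Lemma \ref{lem:stein}, and define $q_0$ by $\lambda(q_0)=L$. We claim that whenever $q_0\le p\le1-n^{-2}$,
\begin{equation}\label{eq:feasible}
 1-\ee^{-\tau}\ \text{ is feasible, where }\ \tau=\frac{x(p)-x(q_0)}{(1+\epsilon)D}=o(1).
\end{equation}
For $0\le t\le\tau$, define $q(t)\ge q_0$ by $x(q(t))=x(p)-(1+\epsilon)Dt$. Let $G_t=G(n,q(t))$ and $R_t=R(H_r(n,1-\ee^{-t}))$ be independent. Given an up-set $\mc U$ of graphs, let $f_t(F)=\ind{F\cup R_t\in\mc U}$ and $g(t)=\E f_t(G_t)$.

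If $\xi$ is Bernoulli with parameter $1-\ee^{-s}$, then $\frac d{ds}\E\psi(\xi)=\E[\psi(1)-\psi(\xi)]$ for any function $\psi$. Applying this to every hyperedge and every edge gives
\[
 g'(t)=\sum_T\E\big[f_t(G_t\cup T)-f_t(G_t)\big]-(1+\epsilon)D\sum_e\E\big[f_t(G_t+e)-f_t(G_t)\big].
\]
By Lemma \ref{lem:exchange}, applied conditionally on $R_t$, we have $g'(t)\le1/n$. Hence
\[
 \Pb(R_\tau\in\mc U)\le g(\tau)\le g(0)+\tau/n=\Pb(G(n,p)\in\mc U)+\tau/n .
\]
Strassen's theorem gives a coupling in which whp $R_\tau\subseteq G(n,p)$. Sampling the hypergraph from its conditional distribution given $R_\tau$ proves \eqref{eq:feasible}.

If $\lambda(p)\to\infty$, then $x(q_0)=o(x(p))$, so $1-\ee^{-\tau}\sim\pi^*/(1+\epsilon)$. Now let $\epsilon\to0$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(b)]
Take $\epsilon=1$ in \eqref{eq:feasible}, and let $p_1=2q_0=\Theta(n^{-2/(r+1)})$. If $p\ge p_1$, then $x(q_0)\le x(p)/2$ by convexity, so $x(p)/(5D)\ge\pi^*/5$ is feasible.

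Suppose that $p<p_1$. Let $\pi_1=p_1/(5D)=\Theta(p_1^k)$, and couple $G_1=G(n,p_1)$ with $H_1=H_r(n,\pi_1)$ so that whp $R(H_1)\subseteq G_1$. As $n^2(D\pi_1)^{r+2}\to0$, whp no pair lies in more than $r+1$ hyperedges of $H_1$.

Give each pair $r+1$ independent coins with heads probability $a$, where $1-(1-a)^{r+1}=p/p_1$. Let $G$ consist of the edges of $G_1$ with at least one head, so that $G$ is distributed as $G(n,p)$. For each pair $e$, assign distinct coins of $e$ to the hyperedges of $H_1$ containing $e$, using fresh coins if there are too few. Let $H$ consist of the hyperedges whose $k$ coins all show heads. Then $H$ is distributed as $H_r(n,\pi_1a^k)$, and whp $R(H)\subseteq G$. Since $a\ge p/((r+1)p_1)$, we have $\pi_1a^k\ge c'p^k$ for some $c'=c'(r)>0$. Finally, $\pi^*\le2p^k$ in this range.
\end{proof}

\subsection{Testing for blocks}

Call a family of cliques \emph{connected} if it is connected under the relation of meeting, and call the union of a non-empty connected family a \emph{cluster}. Connectedness gives the following property.
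\begin{equation}\label{eq:cluster}
 \parbox{0.85\textwidth}{If a cluster $S$ meets a graph $F$ and $S\not\subseteq F$, then some clique $T\subseteq S$ meets $F$ and has $T\not\subseteq F$.}
\end{equation}
A \emph{trade} in a graph is a pair of distinct families of its cliques which cover each edge the same number of times.

\begin{lemma}\label{lem:trade}
If $q=o(n^{-2/(r+1)})$, then whp $G(n,q)$ has no trade.
\end{lemma}
\begin{proof}
Let $(\mc A,\mc B)$ be a trade, let $\mc C$ be a connected component of the symmetric difference of $\mc A$ and $\mc B$, and let $S$ be the union of $\mc C$. Fix $v\in V(S)$. The members of $\mc C$ through $v$ give distinct $(r-1)$-subsets of the neighbourhood of $v$ in $S$. Their indicator vectors, taken with sign $+$ for $\mc A$ and $-$ for $\mc B$, sum to zero. But the indicator vectors of the $(r-1)$-subsets of an $r$-set are linearly independent. So $S$ has minimum degree at least $r+1$. Writing $\kappa(F)=2|F|-(r+1)|V(F)|$, we conclude that $\kappa(S)\ge0$.

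We now grow a subgraph of $S$, starting from a single edge $F_0$, which has $\kappa(F_0)=-2r$. We number the vertices and list the edges in order of appearance, listing edges that appear together lexicographically. While $\kappa(F_i)<0$, we have $F_i\ne S$. So by \eqref{eq:cluster}, some edge of $F_i$ lies in a clique $T\subseteq S$ with $T\not\subseteq F_i$. Take the first such edge in the list, call it the \emph{anchor} of this step, and let $F_{i+1}=F_i\cup T$. We stop at the first $m$ with $\kappa(F_m)\ge0$.

Suppose that $T$ has $s$ vertices in $V(F_i)$. If $s=2$, then $\kappa$ does not change. It increases by at least $(r-s)(s-2)\ge1$ if $3\le s<r$, and by at least $2$ if $s=r$. So at most $2r$ steps have $s\ge3$.

The isomorphism type of $F_m$ is determined by the positions of the anchors in the list, the set of steps with $s\ge3$, and the old vertices used in those steps. The positions form a non-decreasing sequence in $[km]$. So for given $m$, the number of types is at most $2^{(k+1)m}2^m(rm+1)^{2r^2}\le C^m$, where $C=C(r)$.

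Let $\rho=qn^{2/(r+1)}=o(1)$. The expected number of copies of a given type $F$ is at most
\[
 n^{|V(F)|}q^{|F|}=\rho^{|F|}n^{-\kappa(F)/(r+1)}\le\rho^m .
\]
Thus a trade exists with probability at most $\sum_{m\ge1}(C\rho)^m=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
From now on, $\lambda=\lambda(p)$ and $\theta=\theta(p)$. By Theorem \ref{thm:all}(b), there is a constant $C_0\ge1$ such that $p^k$ is feasible for the edge probability $C_0p$. Let $\eta=2(2C_0)^k(\lambda+\theta)$, so that $p\le\eta=o(1)$, and define $\pi$ by
\begin{equation}\label{eq:pi}
 \frac\pi{1-\pi}=p^k\ee^{-4k\eta}.
\end{equation}
Then $\pi=(1-O(\lambda+\theta))p^k$. By \eqref{eq:theta}, it suffices to show that $\pi$ is feasible.

For a graph $\Gamma$ and a pair $e$, let
\[
 Q_e(\Gamma)=\sum_{T\ni e}\ \sum_{J\subsetneq T-e}p^{k-1-|J|}\,\ind{J\subseteq\Gamma}.
\]
Call $\Gamma$ \emph{good} if it has no trade and $Q_e(\Gamma)\le\eta$ for all $e$. Subgraphs of good graphs are good. In $G(n,C_0p)$, the variable $2^{-k}Q_e$ is a partial count, so this graph is whp good by Lemmas \ref{lem:partial} and \ref{lem:trade}. By the choice of $C_0$, whp $R(H_r(n,\pi))$ is good as well. Let $H$ be $H_r(n,\pi)$ conditioned on this event, and let $R=R(H)$. The conditioning changes the distribution by $o(1)$ in total variation. So it is enough to couple $R$ with $G=G(n,p)$ so that $R\subseteq G$ always holds.

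Consider the family of \emph{all} cliques in $R$, whether or not they are hyperedges of $H$. The \emph{blocks} of $R$ are the unions of the connected components of this family. They partition $R$, and every clique in $R$ lies in a single block. (Bresler, Guo and Polyanskiy \cite{bgp} use the same decomposition to reconstruct $H$ from $R$.)

List all clusters in $K_n$ as $S_1,S_2,\dots$, with $|S_1|\ge|S_2|\ge\dots$. We decide in turn whether each $S_j$ is a block of $R$, using the coin-tossing scheme of \cite{riordan}. At step $j$, let $\pi_j'$ be the conditional probability that $S_j$ is a block of $R$, given which of $S_1,\dots,S_{j-1}$ are blocks. Let $\pi_j$ be the conditional probability that $S_j\subseteq G$, given all coins and tests so far. We will show that if $\pi_j'>0$, then
\begin{equation}\label{eq:key}
 \pi_j'\le\big(p\,\ee^{-2\eta}\big)^{|S_j|}\le\pi_j .
\end{equation}
If $\pi'_j=0$, we declare that $S_j$ is not a block. Otherwise we toss a coin with heads probability $\pi_j'/\pi_j$, and on heads we test whether $S_j\subseteq G$. We declare $S_j$ a block if and only if the test is made and succeeds. This has conditional probability exactly $\pi_j'$. So the union of the declared blocks has the distribution of $R$, and it is contained in $G$.

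It remains to prove \eqref{eq:key}. Write $S=S_j$, and let $B$ be the union of the blocks declared so far. As $\pi_j'>0$, some possible value of $R$ has all of these blocks and also the block $S$. Therefore $B\cap S=\emptyset$, the graph $B\cup S$ is good, and
\begin{equation}\label{eq:closed}
 \text{every clique in $B\cup S$ which meets $S$ is contained in $S$.}
\end{equation}

For the first inequality, take a value of $H$ which agrees with the earlier decisions and has $S$ as a block. Its hyperedges inside $S$ form a family $\mc A$ with union $S$. Deleting $\mc A$ removes the block $S$ and leaves the other blocks unchanged. The result is again a possible value of $H$ which agrees with the earlier decisions, and its probability is larger by the factor $((1-\pi)/\pi)^{|\mc A|}$. Since $k|\mc A|\ge|S|$, \eqref{eq:pi} gives
\[
 \pi_j'\le\sum_{\mc A:\,R(\mc A)=S}\Big(\frac\pi{1-\pi}\Big)^{|\mc A|}\le\ee^{-4\eta|S|}\sum_{\mc A:\,R(\mc A)=S}\ \prod_{e\in S}p^{m_e(\mc A)},
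\]
where $m_e(\mc A)\ge1$ is the number of members of $\mc A$ containing $e$. As $S$ has no trade, the numbers $m_e(\mc A)$ determine $\mc A$. So the last sum is at most $(p+p^2+\dots)^{|S|}\le(p\,\ee^{2\eta})^{|S|}$, as required.

For the second inequality we use Harris's inequality, much as in \cite{riordan}. What we know about $G$ is that $B\subseteq G$, and that $S_i\not\subseteq G$ for all $i$ in the set $I\subseteq[j-1]$ of failed tests. Let $\Pb_B$ be the product measure obtained by conditioning on $B\subseteq G$. Let $\mc D_0$ be the event that $S_i\not\subseteq G$ for all $i\in I$ such that $S_i$ does not meet $S$. Let $\mc D_1$ be the corresponding event for the remaining $i\in I$. Let $\mc T$ be the set of cliques which meet $S$ but are not contained in $S$, and let $\mc E$ be the event that $T\setminus S\not\subseteq G$ for all $T\in\mc T$.

Suppose that $i\in I$ and $S_i$ meets $S$. By our choice of order, $S_i\not\subseteq S$, so by \eqref{eq:cluster}, $S_i$ contains a member of $\mc T$. Thus $\mc E$ implies $\mc D_1$. The events $\mc E$ and $\mc D_0$ are decreasing and do not depend on the edges of $S$. Hence
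\[
 \pi_j=\Pb_B(S\subseteq G\mid\mc D_0\cap\mc D_1)\ge\frac{p^{|S|}\,\Pb_B(\mc E\cap\mc D_0)}{\Pb_B(\mc D_0)}\ge p^{|S|}\prod_{T\in\mc T}\big(1-p^{|T\setminus(B\cup S)|}\big).
\]
By \eqref{eq:closed}, every exponent in the product is at least $1$. So if $T\in\mc T$ and $e\in T\cap S$, then $p^{|T\setminus(B\cup S)|}$ is the term of $Q_e(B\cup S)$ indexed by $T$ and $J=(T-e)\cap(B\cup S)$. Since $1-x\ge\ee^{-2x}$ for $0\le x\le1/2$, the product is at least
\[
 \exp\Big(-2\sum_{e\in S}Q_e(B\cup S)\Big)\ge\ee^{-2\eta|S|}.
\]
This proves \eqref{eq:key}.
\end{proof}

As $\pi^*\sim p^k$ when $\lambda\to0$, this also completes the proof of Theorem \ref{thm:all}(c).

\subsection{Upper bounds}

Let $R=R(H_r(n,\pi))$, and let $Y$ be the number of edges of $G=G(n,p)$ which lie in a clique of $G$. If $R\subseteq G$, then $|R|\le Y$. By the inequalities of Harris and of Efron and Stein,
\begin{equation}\label{eq:means}
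\begin{gathered}
 \E Y\le\binom n2p\big(1-(1-p^{k-1})^D\big),\\
 \E|R|=\binom n2\big(1-(1-\pi)^D\big),\qquad \operatorname{Var}|R|\le k^2\binom nr\pi=k\binom n2D\pi .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}(a)]
If the statement fails, then along a subsequence $\pi=(1+\epsilon)\pi^*$ is feasible for some constant $\epsilon>0$. We may assume that either $p\to0$ or $p$ is bounded away from $0$.

If $p\to0$, then $D\pi\to0$ and $n^2D\pi\to\infty$. By \eqref{eq:means}, whp $|R|\sim(1+\epsilon)\binom n2p(1-\ee^{-\lambda})$, while $\E Y\le(1+o(1))\binom n2p(1-\ee^{-\lambda})$. So we cannot have $Y\ge|R|$ whp.

If $p$ is bounded away from $0$, then $\lambda\to\infty$. Let $X$ and $X'$ be the numbers of non-edges of $G$ and of $R$. Then $X$ is binomial with mean $\mu=\binom n2(1-p)\ge1/3$, so $\E X^2=O(\mu^2)$. Since whp $X'\ge X$, the Cauchy--Schwarz inequality gives $\E X'\ge(1-o(1))\mu$. But $\E X'\le\binom n2\ee^{-D\pi}\le(1-p)^{\epsilon/2}\mu$, a contradiction.
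\end{proof}

The same comparison shows that the term $\lambda$ in Theorem \ref{thm:sparse} is needed. Suppose that $\lambda\to0$ and $\lambda^2n^rp^k\to\infty$, and that $\pi\le p^k$ is feasible. Let $\mu=\binom n2p\lambda$. Changing the status of a pair $e$ changes $Y$ by at most $kd_e$, and $\E d_e^2\le\lambda(1+\lambda+\theta)$ by \eqref{eq:ext}. So $\operatorname{Var}Y=O(\mu)$ by the Efron--Stein inequality. Chebyshev's inequality now gives $\E|R|\le\E Y+O(\sqrt\mu)=\E Y+o(\lambda\mu)$, and expanding the expressions in \eqref{eq:means} yields
\[
 \pi\le\big(1-\lambda/2+o(\lambda)\big)p^k.
\]
For $r=3$ this applies when $n^{-5/7}\ll p\ll n^{-1/2}$. In that range $\theta=p(\log n)^6=o(\lambda)$, so \eqref{eq:pi} gives a feasible $\pi=(1-O(np^2))p^3$. This proves the claim about triangles made in the introduction.

We close with a remark on the window $\lambda=\Theta(1)$, where $\pi^*$ is not always asymptotically feasible. Let $r=3$, $p=\Theta(n^{-1/2})$ and $\pi=\Theta(p^3)$. The octahedron $K_{2,2,2}$ has two decompositions into four triangles. Both the octahedron and the hypergraph formed by such a decomposition are strictly balanced. Their numbers of copies in $G$ and in $H$ are therefore asymptotically Poisson, with means $15\binom n6p^{12}$ and $30\binom n6\pi^4$ of constant order. Comparing the probabilities that there is a copy, we see that a feasible $\pi$ satisfies $\pi\le(2^{-1/4}+o(1))p^3$, however small the constant $np^2$ is. The best constant in the window remains open.

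\end{document}
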